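# Sparsest k-partitioning from one random set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Louis and Makarychev showed how to partition a graph, in polynomial time, into $(1-\varepsilon)k$ parts whose expansion is at most $\mathrm{poly}(1/\varepsilon)\sqrt{\log n\log k}$ times that of the best $k$-partition. We give a shorter proof. A combinatorial lemma reduces the problem to sampling one set that has small expected expansion and contains each vertex with probability at most about $1/k$. Two volume computations produce such a set. Apart from semidefinite programming, the only external input is the single-scale form of the Arora–Rao–Vazirani theorem.

## 1. Introduction

Let $G=(V,E)$ be an undirected graph on $n$ vertices, with vertex weights $w_v\ge0$. Parallel edges are allowed, with multiplicities written in binary, so rational edge weights are covered by scaling. Let $\delta(S)$ be the number of edges leaving $S$. The *expansion* of $S$ is $\phi(S)=\delta(S)/w(S)$, read as $\infty$ if $w(S)=0$. For $2\le k\le n$, put
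$$\mathrm{OPT}=\min_{V=P_1\sqcup\dots\sqcup P_k}\ \max_i\phi(P_i).$$

**Theorem 1.** *Given $G$, $w$, $k$ and $0<\varepsilon\le 1/2$, one can find in randomized polynomial time, with probability at least $1-e^{-n}$, a partition of $V$ into at least $(1-\varepsilon)k$ nonempty parts, each of expansion at most*

**(a)** $\ O\big(\varepsilon^{-2}\log(1/\varepsilon)\sqrt{\log n\log k}\,\big)\cdot\mathrm{OPT}$, *for arbitrary weights;*

**(b)** $\ O\big(\varepsilon^{-3/2}\log(1/\varepsilon)\sqrt{\mathrm{OPT}\log k}\,\big)$, *if $w_v$ is the degree of $v$.*

### Previous work

Part (a) is the main theorem of Louis and Makarychev [LM, Theorem 1.3], and part (b) is its companion [LM, Theorem 1.4]. Both are stated there with an unspecified polynomial in $1/\varepsilon$. For $k=2$ they recover the Arora–Rao–Vazirani approximation [ARV] and the Cheeger guarantee.

To my knowledge, (a) is still the best known guarantee (see the accounts in [MMSV, SZZ]), and the proof in [LM] is the simplest known. Higher-order Cheeger inequalities [LOT, LRTV], including the recent sharp form for exactly $k$ disjoint sets [Li], give bounds of type (b). They do not give (a).

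The proof in [LM] solves a semidefinite program (SDP) and imports a normalization map and the orthogonal separator theorem from [CMM]. It then has five stages:

1. It discards separators that are too large, and shows by a conditional Markov argument that every vertex survives often enough.
2. It covers the graph by separators and bounds the probability that this process cuts each edge.
3. It selects good pieces using an auxiliary measure and an auxiliary boundary functional.
4. It performs a threshold sweep inside every piece.
5. It converts the resulting disjoint sets into a partition.

### What is new

The contribution is the proof, which rests on two ideas.

- **Sample a set with probability proportional to its weight.** The weight cancels the denominator of $\phi$, so we bound the expected expansion directly.
- **Give each vertex to the lightest sampled set that contains it.** This at most doubles the total normalized boundary, however different the weights of the sets are.

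Stages 1, 2 and 4 disappear: no sampled set has to be small, the samples need not cover $V$, and there is no sweep. One deterministic lemma, which involves no vectors, replaces stages 3 and 5. We do not invoke the orthogonal separator theorem or any lemma of [LM] or [CMM]. As a by-product, Section 4 reduces the problem to weighted small-set expansion.

Several ingredients are borrowed, and the properties we need are proved below. The SDP is from [LM], as is the idea of merging the leftover vertices with the heavy pieces. The metric $d$ in Section 3 is from [CMM], and our bodies $B_v$ play the role of their separators. Shifted Gaussians were used for rounding in [BHH+, RST]. Biasing a random set by its weight is familiar from evolving sets [AP].

### The external input

A pseudometric $d$ has *negative type* if $\sqrt d$ embeds isometrically in Hilbert space.

**Theorem A** ([ARV, Lee, CGR]; see [ALN, Theorem 3.1 and Lemma 3.5]). *There is an absolute constant $C$ with the following property. If $d$ is a pseudometric of negative type on an $n$-point set $V$ and $\tau>0$, then there is a map $f:V\to\mathbb R^n$ such that*
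$$\|f(u)-f(v)\|\le d(u,v)\ \text{ for all }u,v,\qquad \|f(u)-f(v)\|\ge\frac{\tau}{C\sqrt{\log n}}\ \text{ if }d(u,v)\ge\tau .$$

After squaring, these conditions are linear in the Gram matrix of $f$, so an SDP finds $f$. Theorem A involves neither $k$ nor partitions. It is the geometric fact behind the case $k=2$, and it also underlies the separators used in [LM]. Part (b) does not use it.

### Conventions

As in [LM], we treat SDP solutions and real random variables as exact.

If $\mathrm{OPT}=\infty$ there is nothing to prove. If $\mathrm{OPT}=0$, we group the connected components into $k$ parts of positive weight. So assume $1/w(V)\le \mathrm{OPT}<\infty$.

From now on we assume $1/(7k)\le\varepsilon\le1/12$, and we produce $\lceil(1-6\varepsilon)k\rceil$ parts. This suffices after dividing $\varepsilon$ by 6, because $\varepsilon=1/(7k)$ already gives $k$ parts. Put
$$p=\frac{1+3\varepsilon}{k},\qquad T=\lceil k\ln(1/\varepsilon)\rceil .$$

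## 2. From overlapping sets to a partition

Given sets $S_1,\dots,S_T\subseteq V$ of positive weight, define a measure on $V$ by
$$\mu(v)=\max_{t:\,v\in S_t}\frac{w_v}{w(S_t)},$$
with $\mu(v)=0$ if no set contains $v$. We always have $\mu(V)\le T$, with equality for disjoint sets. Thus $\mu(V)$ counts the sets, with a discount for overlaps.

**Lemma 2.** *Let $\lambda>0$, let $\ell\ge1$ be an integer, and suppose that*
$$Z:=\mu(V)-\frac2\lambda\sum_{t=1}^T\phi(S_t)>\ell-1 .$$
*Then one can find in polynomial time a partition of $V$ into $\ell$ parts, each of expansion less than $\lambda$.*

*Proof.* Order the sets so that $W_t=w(S_t)$ is nondecreasing, and let $Q_t=S_t\setminus(S_1\cup\dots\cup S_{t-1})$. Then
$$\sum_t\frac{w(Q_t)}{W_t}=\mu(V),\qquad \sum_t\frac{\delta(Q_t)}{W_t}\le2\sum_t\frac{\delta(S_t)}{W_t}.\tag{1}$$
The identity holds because each vertex goes to the lightest set containing it. For the inequality, take an edge that contributes to the left side, and let $S_t$ be the first set that meets it. The edge leaves $S_t$, since otherwise both ends would lie in $Q_t$. It leaves at most two of the pieces $Q_i$, and these have $i\ge t$. So it contributes at most $2/W_t$ on the left and at least $2/W_t$ on the right.

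Put $g(A)=w(A)-\delta(A)/\lambda$. If $g(A)>0$, then $A$ is nonempty and $\phi(A)<\lambda$. By (1),
$$\sum_t \frac{g(Q_t)}{W_t}\ge Z>\ell-1 .$$
Each term is at most 1, so at least $\ell$ terms are positive. Let $I$ consist of the indices of the first $\ell-1$ positive terms, and let $j$ be the index of the next one. Output the sets $Q_t$ for $t\in I$, together with the set $U$ of all remaining vertices.

It remains to show that $g(U)>0$. The set $U$ contains every $Q_t$ with $t\ge j$, and $\delta(U)\le\sum_{t\in I}\delta(Q_t)$. Hence
$$\begin{aligned}
\frac{g(U)}{W_j}&\ge\sum_{t\ge j}\frac{w(Q_t)}{W_t}-\sum_{t\in I}\frac{\delta(Q_t)}{\lambda W_t}\\
&\ge\sum_{t\ge j}\frac{g(Q_t)}{W_t}+\sum_{t\in I}\Big(\frac{g(Q_t)}{W_t}-1\Big)\ \ge\ Z-(\ell-1)\ >\ 0 .
\end{aligned}$$
The first inequality uses the ordering of the $W_t$, and the second uses $w(Q_t)\le W_t$. The third holds because the omitted terms, with $t<j$ and $t\notin I$, are nonpositive. ∎

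**Proposition 3.** *Suppose we are given $\Phi>0$ and can sample in polynomial time a random set $S$ of positive weight such that*
$$\Pr[v\in S]\le p\ \text{ for all }v\in V,\qquad \mathbb E\,\phi(S)\le\Phi .\tag{2}$$
*Then in polynomial time, with probability at least $1-e^{-n}$, we can partition $V$ into $\lceil(1-6\varepsilon)k\rceil$ parts of expansion $O(\varepsilon^{-1}\log(1/\varepsilon))\,\Phi$.*

*Proof.* Take independent copies $S_1,\dots,S_T$ of $S$, and set $\lambda=2T\Phi/(\varepsilon k)$. Bound the maximum defining $\mu(v)$ from below by the term of the first *sampled* set that contains $v$. Independently of $S_t$, the earlier samples all miss $v$ with probability at least $(1-p)^{t-1}$. Therefore
$$\mathbb E\,\mu(V)\ \ge\ \sum_{t=1}^T(1-p)^{t-1}\;\mathbb E\sum_{v\in S_t}\frac{w_v}{w(S_t)}
\ =\ \frac{1-(1-p)^T}{p}\ \ge\ \frac{(1-\varepsilon)k}{1+3\varepsilon}\ \ge\ (1-4\varepsilon)k .\tag{3}$$
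By the choice of $\lambda$, we get $\mathbb E Z\ge(1-5\varepsilon)k$. Since $Z\le T$ always, the event $Z\ge(1-6\varepsilon)k$ has probability at least $\varepsilon k/T$. So it occurs in one of $\lceil nT/(\varepsilon k)\rceil$ independent trials with probability at least $1-e^{-n}$. When it occurs, apply Lemma 2 with $\ell=\lceil(1-6\varepsilon)k\rceil$. ∎

## 3. The random set

### The relaxation

For vectors $(x_v)_{v\in V}$, write $X_{uv}=\langle x_u,x_v\rangle$ and $a_v=\|x_v\|^2$. We minimize $\frac1k\sum_{uv\in E}\|x_u-x_v\|^2$ subject to
$$\sum_u w_ua_u=k,\qquad \sum_u w_uX_{uv}=1\qquad(v\in V),\tag{4}$$
$$0\le X_{uv}\le a_v,\qquad X_{uq}+X_{qv}\le a_q+X_{uv}\qquad(u,v,q\in V).\tag{5}$$
An optimal partition gives the feasible solution $x_v=e_i/\sqrt{w(P_i)}$ for $v\in P_i$, where the $e_i$ are orthonormal. Its value is $\frac1k\sum_i\phi(P_i)\le\mathrm{OPT}$.

Fix an optimal SDP solution, and let $\sigma$ be the larger of its value and $1/w(V)$. Then $0<\sigma\le\mathrm{OPT}$. By (4), every $a_v$ is positive.

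### The metric

Put $M_{uv}=\max(a_u,a_v)$ and $d(u,v)=1-X_{uv}/M_{uv}\in[0,1]$. Since $X_{uv}\le\min(a_u,a_v)$,
$$|a_u-a_v|\ \le\ M_{uv}\,d(u,v)\ \le\ \|x_u-x_v\|^2 .\tag{6}$$

To check the triangle inequality, let $M=\max(a_u,a_q,a_v)$. One of $M_{uq},M_{qv}$ equals $M$, and the other is at least $a_q$. So by (5),
$$d(u,q)+d(q,v)\ \ge\ \frac{(M_{uq}-X_{uq})+(M_{qv}-X_{qv})}{M}\ \ge\ \frac{M-X_{uv}}{M}\ \ge\ d(u,v).$$

The matrix $(X_{uv}/M_{uv})$ is the Gram matrix of the unit vectors $x_v\otimes\mathbf 1_{[0,1/a_v]}$, where the second factor lies in $L^2(\mathbb R)$. Factoring it gives vectors $y_v\in\mathbb R^n$ with $\|y_u-y_v\|^2=2d(u,v)$. Thus $d$ is a pseudometric of negative type.

### The centres

Let $R=\sqrt{8\ln(2k/\varepsilon)}$, which is $O(\sqrt{\log k})$ because $\varepsilon\ge1/(7k)$. We choose points $h_v\in\mathbb R^n$ whose distances $\rho_{uv}=\|h_u-h_v\|$ satisfy
$$\rho_{uv}\ge R\quad\text{whenever}\quad d(u,v)\ge\varepsilon .\tag{7}$$

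- For (a), take $f$ from Theorem A with $\tau=\varepsilon$, and set $h_v=Lf(v)$, where $L=CR\sqrt{\log n}/\varepsilon$. Then (7) holds and $\rho_{uv}\le L\,d(u,v)$.
- For (b), set $h_v=Ry_v/\sqrt{2\varepsilon}$. Then $\rho_{uv}=R\sqrt{d(u,v)/\varepsilon}$, so (7) holds.

### The sampler

Let $\gamma$ be the standard Gaussian density on $\mathbb R^n$. To each vertex attach the body
$$B_v=\{(z,r,s)\in\mathbb R^n\times\mathbb R\times\mathbb R:\ 0<r<\gamma(z-h_v),\ \ 0<s<a_v\},$$
which has volume $a_v$. For a point $\omega\in\mathbb R^{n+2}$, let $S(\omega)=\{v:\omega\in B_v\}$.

> Choose a vertex $u$ with probability $w_ua_u/k$. Choose $\omega$ uniformly in $B_u$. Output $S=S(\omega)$.

The vertex probabilities sum to 1 by (4). To choose $\omega$, draw $z\sim N(h_u,\mathrm{Id})$, and then draw $r$ and $s$ uniformly from their intervals. The output contains $u$, so it has positive weight.

The point $\omega$ has density
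$$\sum_u\frac{w_ua_u}{k}\cdot\frac{\mathbf 1[\omega\in B_u]}{a_u}=\frac{w(S(\omega))}{k}.$$
Consequently,
$$\Pr[v\in S]=\frac1k\int_{B_v}w(S(\omega))\,d\omega=\frac1k\sum_u w_u\operatorname{vol}(B_u\cap B_v),\tag{8}$$
$$\mathbb E\,\phi(S)\le\frac1k\int\delta(S(\omega))\,d\omega=\frac1k\sum_{uv\in E}\operatorname{vol}(B_u\triangle B_v).\tag{9}$$

These volumes are explicit. We have $\operatorname{vol}(B_u\cap B_v)=\min(a_u,a_v)\,\theta_{uv}$, where
$$\theta_{uv}=\int\min\{\gamma(z-h_u),\gamma(z-h_v)\}\,dz=\Pr\big[\,|N(0,1)|\ge\rho_{uv}/2\,\big].$$
The last equality follows by splitting the integral along the hyperplane that bisects $h_u$ and $h_v$. The normal density is at most $1/2$, and together with the standard tail bound this gives
$$1-\rho_{uv}/2\ \le\ \theta_{uv}\ \le\ 2e^{-\rho_{uv}^2/8}.\tag{10}$$

### Proof of Theorem 1

We check the two conditions in (2).

*Each vertex is rarely chosen.* If $d(u,v)<\varepsilon$, then $\min(a_u,a_v)\le M_{uv}\le X_{uv}/(1-\varepsilon)$. If $d(u,v)\ge\varepsilon$, then $\theta_{uv}\le\varepsilon/k$ by (7) and (10). In both cases,
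$$\operatorname{vol}(B_u\cap B_v)\le\frac{X_{uv}}{1-\varepsilon}+\frac{\varepsilon a_u}{k}.$$
By (8) and (4),
$$\Pr[v\in S]\le\frac1k\Big(\frac1{1-\varepsilon}+\varepsilon\Big)\le p .$$

*The expected expansion is small.* By (6) and (10),
$$\operatorname{vol}(B_u\triangle B_v)=|a_u-a_v|+2\min(a_u,a_v)(1-\theta_{uv})\le M_{uv}\big(d(u,v)+\rho_{uv}\big).\tag{11}$$

In case (a), the right side is at most $(1+L)\|x_u-x_v\|^2$ by (6). So (9) gives
$$\mathbb E\,\phi(S)\le(1+L)\,\sigma=O\big(\varepsilon^{-1}\sqrt{\log n\log k}\,\big)\cdot\mathrm{OPT}.$$
Proposition 3, with $\Phi=(1+L)\sigma$, proves (a).

In case (b), the right side of (11) is at most $(1+R/\sqrt\varepsilon)\,M_{uv}\sqrt{d(u,v)}$, because $d\le\sqrt d$. The weights are the degrees, so $\sum_{uv\in E}M_{uv}\le\sum_vw_va_v=k$. By Cauchy–Schwarz and (6),
$$\sum_{uv\in E}M_{uv}\sqrt{d(u,v)}\le\Big(\sum_{uv\in E}M_{uv}\Big)^{1/2}\Big(\sum_{uv\in E}\|x_u-x_v\|^2\Big)^{1/2}\le k\sqrt\sigma .$$
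So (9) gives
$$\mathbb E\,\phi(S)\le(1+R/\sqrt\varepsilon)\sqrt\sigma=O\big(\varepsilon^{-1/2}\sqrt{\mathrm{OPT}\log k}\,\big).$$
Proposition 3, with $\Phi=(1+R/\sqrt\varepsilon)\sqrt\sigma$, proves (b). ∎

## 4. A by-product: reduction to small-set expansion

This section is not needed for Theorem 1. It shows that the sets in Lemma 2 can also be chosen greedily.

**Corollary 4.** *Let $D\ge1$. Suppose that an oracle, given a measure $\mu$ on $V$, returns a set $S$ with $\mu(S)\le p\,\mu(V)$ and $\phi(S)\le D\cdot\mathrm{OPT}$. Then $T$ oracle calls and deterministic polynomial time suffice to partition $V$ into $\lceil(1-6\varepsilon)k\rceil$ parts of expansion $O(D\varepsilon^{-1}\log(1/\varepsilon))\cdot\mathrm{OPT}$.*

*Proof.* Let $\mu_t$ be the measure that Section 2 associates with $S_1,\dots,S_t$, with $\mu_0=0$. Let $S_{t+1}$ be the oracle's answer on $\mu_t$. Then $\mu_{t+1}\ge\mu_t$ pointwise and $\mu_{t+1}(S_{t+1})\ge1$, so
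$$\mu_{t+1}(V)\ \ge\ 1+\mu_t(V\setminus S_{t+1})\ \ge\ 1+(1-p)\,\mu_t(V).$$
Hence $\mu_T(V)\ge(1-(1-p)^T)/p\ge(1-4\varepsilon)k$, as in (3). Let $\Phi=\max\{1/w(V),\max_t\phi(S_t)\}$, which is at most $D\cdot\mathrm{OPT}$. With $\lambda=2T\Phi/(\varepsilon k)$ we have $Z\ge(1-5\varepsilon)k$, and Lemma 2 applies. ∎

For every $\mu$, some part of an optimal partition has measure at most $\mu(V)/k$. So a $D$-approximation for weighted small-set expansion that exceeds the size bound by a factor of at most $1+3\varepsilon$ is such an oracle. For fixed $\varepsilon$, the algorithm of Bansal et al. [BFK+, Theorem 2.1(I)] is an example.
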